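\documentclass[preprint]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\up}{{\wedge}}
\newcommand{\down}{{\vee}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cone}{\operatorname{Cone}}
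\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\gmod}{\text{-}\mathrm{gmod}}

\begin{document}

\begin{frontmatter}

\title{The sharp vanishing bound for $A_\infty$-structures on Ext algebras of parabolic Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which higher multiplications are needed in a minimal model of the Ext algebra of the parabolic Verma modules in the principal block of category $\cO$ for the pair $(\gl_{m+n},\gl_m\oplus\gl_n)$. Put $r=\min(m,n)$. Every minimal model which respects the internal grading has $m_l=0$ for $l>\binom r2+2$. This improves the bound $n^2+2$ of Klamt and Stroppel and is optimal: in every minimal model, graded or not, each of $m_2,m_3,\dots,m_{\binom r2+2}$ is non-zero. Both statements are refined to an exact formula for each pair of Verma modules.
\end{abstract}

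\end{frontmatter}

\section*{Introduction}

For Hermitian symmetric pairs, the dimensions of the extension groups between parabolic Verma modules have been known since Shelton's work \cite{Sh} of 1988, and Biagioli \cite{Bi} put them into closed form. Much less is known about how extensions compose. Let $M$ be the direct sum of the parabolic Verma modules $M(\la)$ in the principal block for the pair $(\gl_{m+n},\gl_m\oplus\gl_n)$, and let $E_m^n=\Ext^*(M,M)$. This algebra is the cohomology of the dg endomorphism algebra of a projective resolution of $M$. It therefore carries minimal models, that is, $A_\infty$-structures $(m_l)_{l\geq2}$ from which the derived category of the block can be recovered \cite{Ka,Ke}. A minimal model is unique only up to $A_\infty$-isomorphism, and such isomorphisms can create and remove higher multiplications. This paper decides which of the $m_l$ cannot be removed. Throughout, minimal models are taken over the semisimple subalgebra spanned by the projections onto the summands $M(\la)$; see Definition~\ref{def:model}.

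Klamt and Stroppel \cite{KS}, building on \cite{Kl}, constructed a minimal model with $m_l=0$ for $l>n^2+2$. They showed that $E_m^1$ is formal, found for $n=2$ a model whose last non-zero multiplication is $m_3$, and conjectured that $E_m^n$ is in general not formal. Mak and Smith \cite[Lemma A.1]{MS}, who realize the Verma modules as Lefschetz thimbles, deduced from Klamt's model that $E_2^2$ is indeed not formal. Eberhardt and Stroppel \cite{ES} described the bigraded space $E_m^n$ and its product $m_2$ in terms of open Richardson varieties, and a conjectural dg model appears in work of Colin, Honda and Tian \cite{CHT}. To our knowledge, $n^2+2$ has remained the best general bound, and no $m_l$ with $l\geq4$ was known to be unavoidable.

Our main result is Theorem~\ref{th:main}. With $r=\min(m,n)$, it says that every minimal model respecting the internal grading satisfies
\[
m_l\neq0\quad\Longleftrightarrow\quad 2\leq l\leq\binom r2+2,
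\]
and that the multiplications in this range are non-zero in every other minimal model as well. Such graded models exist, so $\binom r2+2$ is the optimal bound for all $m$ and $n$. The theorem follows from a finer statement. To each pair of weights $\la<\mu$ we attach an integer $\delta(\la,\mu)$, read off from a lattice path. In a graded model, no $m_l$ with $l>\delta(\la,\mu)+2$ has a component in $\Ext^*(M(\la),M(\mu))$ (Theorem~\ref{th:vanish}). If $\delta(\la,\mu)\geq1$, then in every model the extension of lowest degree between $M(\la)$ and $M(\mu)$ is the value of $m_{\delta(\la,\mu)+2}$ on an explicit sequence of extensions (Theorem~\ref{th:nonvanish}).

The vanishing theorem is a degree count of the kind used in \cite{KS}, now involving the internal grading too. Most of the work goes into the non-vanishing theorem, which we prove without computing a chain map or a homotopy. We construct a chain of weights between $\la$ and $\mu$ and show that mutating $M(\mu)$ through this chain produces an object orthogonal to $M(\la)$. It follows that every extension between $M(\la)$ and $M(\mu)$ is a sum of products along subchains. A combinatorial estimate shows that only the full chain reaches the lowest degree. The tools are the projective functors of Brundan and Stroppel \cite{BS2}, shuffling functors \cite{Ir,MaS} and mutations of exceptional objects \cite{Bo}.

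\section{Preliminaries on Khovanov's diagram algebra}\label{sec:prelim}

Fix $m,n\geq1$ and put $N=m+n$ and $r=\min(m,n)$. By \cite{BS3}, the principal block of parabolic category $\cO$ for $(\gl_{m+n},\gl_m\oplus\gl_n)$ is equivalent to the category of finite dimensional modules over the graded quasi-hereditary algebra $K_m^n$ of \cite{BS1}. Parabolic Verma modules correspond to cell modules. We work with $K_m^n$ from now on.

\subsection{Weights and heights}

A \emph{weight} is a labelling of the vertices $1,\dots,N$ by $m$ symbols $\down$ and $n$ symbols $\up$. We identify it with the set of vertices labelled $\down$, and write $\La=\La_m^n$ for the set of weights. The transposition $s_i$ exchanges the vertices $i$ and $i+1$. For $\la,\mu\in\La$ and $0\leq i\leq N$ put
\[
h_{\la\mu}(i)=|\la\cap\{1,\dots,i\}|-|\mu\cap\{1,\dots,i\}|,\qquad
\ell(\la,\mu)=\sum_ih_{\la\mu}(i).
\]
The Bruhat order is given by $\la\leq\mu$ if and only if $h_{\la\mu}\geq0$, so moving a $\down$ to the right makes a weight larger. Both functions are additive:
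\begin{equation}\label{eq:add}
h_{\la\nu}=h_{\la\mu}+h_{\mu\nu},\qquad \ell(\la,\nu)=\ell(\la,\mu)+\ell(\mu,\nu).
\end{equation}

\begin{Def}
Let $\la\leq\mu$. The \emph{ascents} of $(\la,\mu)$ are the vertices in $\la\setminus\mu$, and the \emph{descents} are those in $\mu\setminus\la$. The \emph{height} of an ascent $u$ is $h_{\la\mu}(u)\geq1$. We set
\begin{align*}
a(\la,\mu)&=|\la\setminus\mu|,&
\delta(\la,\mu)&=\sum_{u\in\la\setminus\mu}\bigl(h_{\la\mu}(u)-1\bigr),\\
d(\la,\mu)&=2\delta(\la,\mu)+a(\la,\mu),&
k_0(\la,\mu)&=\ell(\la,\mu)-d(\la,\mu).
\end{align*}
\end{Def}

The function $h_{\la\mu}$ starts and ends at $0$. It rises by one at each ascent, falls by one at each descent, and is otherwise unchanged. In particular the first ascent has height one, and the height of the last ascent is the number of descents to its right.

\begin{Lemma}\label{le:values}
The values of $\delta$ on pairs $\la\leq\mu$ in $\La_m^n$ are exactly $0,1,\dots,\binom r2$.
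\end{Lemma}

\begin{proof}
An ascent is labelled $\down$ in $\la$ and $\up$ in $\mu$, so there are at most $r$ ascents. The $t$th one has height at most $t$, whence $\delta\leq\binom r2$. Conversely, for $1\leq b\leq a\leq r$ take
\[
\la=\down^{a-1}\up^{a-b}\down\up^{b}\,w,\qquad \mu=\up^{a-1}\down^{a-b}\up\down^{b}\,w,
\]
where $w$ is a word with $m-a$ letters $\down$ and $n-a$ letters $\up$. The heights are $1,\dots,a-1$ and $b$. So $\delta=\binom{a-1}2+b-1$, which runs from $\binom{a-1}2$ to $\binom a2$ as $b$ varies.
\end{proof}

\subsection{Cell modules and projective functors}

Let $M(\la)$, $\la\in\La$, be the graded cell modules, with heads in degree zero. The shift of the internal grading is $(X\langle j\rangle)_i=X_{i-j}$. Since $K_m^n$ is quasi-hereditary \cite[Section 5]{BS1}, it has finite global dimension, and
\begin{equation}\label{eq:exc}
\Ext^*(M(\la),M(\la))=\C,\qquad \Ext^*(M(\la),M(\mu))=0\ \text{ unless }\la\leq\mu.
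\end{equation}

Fix $1\leq i<N$. Each $\bar\nu\in\La_{m-1}^{n-1}$ gives two weights $\nu^-<\nu^+$ in $\La$, obtained by inserting $\down\up$, respectively $\up\down$, at the vertices $i,i+1$. We need the projective functors attached to a single cup or cap at these vertices. Suitably shifted, they have the following properties; see \cite[Section 4]{BS2}, in particular Corollary 4.4 and Theorem 4.5.

\begin{Theorem}[\cite{BS2}]\label{th:BS}
There are exact functors $F_i:K_m^n\gmod\to K_{m-1}^{n-1}\gmod$ and $G_i:K_{m-1}^{n-1}\gmod\to K_m^n\gmod$, given by tensoring with graded bimodules, such that the following hold.
\begin{enumerate}
\item $F_i\langle-1\rangle$ is left adjoint and $F_i\langle1\rangle$ is right adjoint to $G_i$.
\item $F_iM(\nu)=0$ if $s_i\nu=\nu$, while $F_iM(\nu^+)\cong M(\bar\nu)\cong F_iM(\nu^-)\langle1\rangle$.
\item There is a short exact sequence
\begin{equation}\label{eq:ses}
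0\to M(\nu^+)\langle1\rangle\to G_iM(\bar\nu)\to M(\nu^-)\to0.
\end{equation}
\end{enumerate}
\end{Theorem}

Put $\theta_i=G_iF_i$. This functor is exact and self-adjoint, and the middle term of \eqref{eq:ses} is $\theta_iM(\nu^+)$. If we forget the grading, then $F_i$ and $G_i$ are biadjoint, and both $\Hom(M(\nu^+),G_iM(\bar\nu))$ and $\Hom(G_iM(\bar\nu),M(\nu^-))$ are isomorphic to $\End(M(\bar\nu))=\C$. Hence, up to non-zero scalars, the unit $M(\nu^+)\to\theta_iM(\nu^+)$ and the counit $\theta_iM(\nu^-)\to M(\nu^-)$ are the two maps in \eqref{eq:ses}.

\section{The Ext algebra and its two gradings}\label{sec:ext}

Write $\ext$ for extensions in the graded category, and put
\[
E^{k,j}(\la,\mu)=\ext^k(M(\la),M(\mu)\langle j\rangle).
\]
Then $E^k(\la,\mu)=\bigoplus_jE^{k,j}(\la,\mu)$ is $\Ext^k(M(\la),M(\mu))$. Let $E(\la,\mu)$ be the sum over all $k$, so that $E=E_m^n=\bigoplus_{\la,\mu}E(\la,\mu)$. We define the \emph{depth} of $E^{k,j}(\la,\mu)$, and of its elements, to be
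\[
\tfrac12\bigl(\ell(\la,\mu)+j\bigr)-k.
\]

The next proposition contains all we need about these spaces. Its second part is implicit in the dimension formulas of \cite{Sh,Bi}, and the bigraded spaces are studied in \cite{ES}. We give a direct proof, using graded versions of the exact sequences behind Shelton's recursion.

\begin{Prop}\label{pr:degrees}
Let $\la\leq\mu$.
\begin{enumerate}
\item If $E^{k,j}(\la,\mu)\neq0$, then its depth lies between $0$ and $\delta(\la,\mu)$.
\item $E^k(\la,\mu)$ is zero for $k<k_0(\la,\mu)$ and one-dimensional for $k=k_0(\la,\mu)$.
\end{enumerate}
\end{Prop}

\begin{proof}
We use induction on $\ell(\la,\mu)$. The case $\la=\mu$ is \eqref{eq:exc}. Otherwise let $i<N$ be the last ascent, and put $\la'=s_i\la$ and $\mu'=s_i\mu$. Abbreviate the invariants of $(\la,\mu)$ by $\ell,a,\delta,k_0$. As $i+1$ is not an ascent, there are three possibilities at the vertices $i,i+1$.

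\emph{Case 1: $\la$ reads $\down\up$ and $\mu$ reads $\up\up$.} Then $\theta_iM(\mu)=0$, so by self-adjointness $\ext^*(\theta_iM(\la'),M(\mu)\langle j\rangle)=0$. Now \eqref{eq:ses} gives $E^{k,j}(\la,\mu)\cong E^{k-1,j-1}(\la',\mu)$. The pair $(\la',\mu)$ has invariants $\ell-1,a,\delta,k_0-1$, and the two spaces have the same depth. Both claims follow by induction.

\emph{Case 2: $\la$ reads $\down\down$ and $\mu$ reads $\up\down$.} Then $\theta_iM(\la)=0$, and in the same way $E^{k,j}(\la,\mu)\cong E^{k-1,j-1}(\la,\mu')$. We conclude as in Case 1.

\emph{Case 3: $\la$ reads $\down\up$ and $\mu$ reads $\up\down$.} Put
\[
T^{k,j}=\ext^k(\theta_iM(\la'),M(\mu)\langle j\rangle)\cong\ext^k(M(\la'),\theta_iM(\mu)\langle j\rangle).
\]
Applying \eqref{eq:ses} in either variable gives long exact sequences
\begin{gather}
\cdots\to E^{k-1,j-1}(\la',\mu)\to E^{k,j}(\la,\mu)\to T^{k,j}\to E^{k,j-1}(\la',\mu)\to\cdots,\label{eq:les1}\\
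\cdots\to E^{k,j+1}(\la',\mu)\to T^{k,j}\to E^{k,j}(\la',\mu')\to E^{k+1,j+1}(\la',\mu)\to\cdots.\label{eq:les2}
\end{gather}
Let $g$ be the height of $i$. The pair $(\la',\mu)$ has invariants $\ell-1$, $a-1$, $\delta-g+1$, $k_0+2g-2$. If $g=1$, then $\la'\not\leq\mu'$ and $E(\la',\mu')=0$. If $g\geq2$, then $\la'\leq\mu'$, with invariants $\ell-2$, $a$, $\delta-1$, $k_0$.

Suppose that $E^{k,j}(\la,\mu)$ is non-zero and has depth $e$. Then one of $E^{k-1,j-1}(\la',\mu)$, $E^{k,j+1}(\la',\mu)$ and $E^{k,j}(\la',\mu')$ is non-zero. Their depths are $e$, $e$ and $e-1$. By induction $0\leq e\leq\delta$, which is the first claim.

For the second claim let $k\leq k_0$. If $g\geq2$, then $E(\la',\mu)$ vanishes in degrees $\leq k+1$, so \eqref{eq:les1} and \eqref{eq:les2} give $E^k(\la,\mu)\cong E^k(\la',\mu')$. If $g=1$, they identify $E^{k,j}(\la,\mu)$ with the kernel of a map $E^{k,j+1}(\la',\mu)\to E^{k,j-1}(\la',\mu)$. This map is zero because $\dim E^k(\la',\mu)\leq1$. Thus $E^k(\la,\mu)\cong E^k(\la',\mu)$. In both cases induction finishes the proof.
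\end{proof}

For $\la\leq\mu$ we fix a basis vector $\omega_{\la\mu}$ of $E^{k_0(\la,\mu)}(\la,\mu)$.

\section{Mutations along a chain of weights}\label{sec:mut}

In this section we forget the internal grading. Let $\D$ be the bounded derived category of finite dimensional $K_m^n$-modules, and write $\Hom^*$ for the sum of the morphism spaces in $\D$ over all shifts. For $\Gamma\subset\La$ let $\D(\Gamma)$ be the triangulated subcategory generated by the $M(\nu)$ with $\nu\in\Gamma$. For $Z\in\D$ put
\[
\supp Z=\{\nu\in\La\mid\Hom^*(M(\nu),Z)\neq0\}.
\]

\subsection{Shuffling and supports}

Let $C_i:\D\to\D$ be the triangulated functor sending a complex $Z$ to the cone of the unit $Z\to\theta_iZ$. This is the derived shuffling functor, cf.\ \cite{Ir,MaS}. By Section~\ref{sec:prelim} we have $C_iM(\nu^+)\cong M(\nu^-)$, and $C_iM(\nu)\cong M(\nu)[1]$ if $s_i\nu=\nu$. Consequently
\begin{equation}\label{eq:shuffle}
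C_i\D(\Gamma)\subset\D(s_i\Gamma)\quad\text{if every }\nu\in\Gamma\text{ has }\up\text{ at the vertex }i.
\end{equation}

\begin{Lemma}\label{le:supp}
Let $Z\in\D$ and $\nu\in\La$. The equivalence
\[
\nu\in\supp Z\iff s_i\nu\in\supp C_iZ
\]
holds in each of the following situations:
\begin{enumerate}
\item[(a)] $\nu$ does not read $\down\up$ at $i,i+1$;
\item[(b)] $\nu$ reads $\down\up$ at $i,i+1$, and either $\theta_iZ=0$ or $s_i\nu\notin\supp Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) If $s_i\nu=\nu$, then $\Hom^*(M(\nu),\theta_iZ)=0$ and the claim is clear. If $\nu=\nu^+$, consider the map
\[
F_i:\Hom^*(M(\nu^-),Z)\to\Hom^*(F_iM(\nu^-),F_iZ).
\]
One adjunction turns it into composition with the unit $Z\to\theta_iZ$. So it is bijective if and only if $\nu^-\notin\supp C_iZ$. The other adjunction turns it into composition with the counit $\theta_iM(\nu^-)\to M(\nu^-)$, which is surjective with kernel $M(\nu^+)$. So it is bijective if and only if $\nu^+\notin\supp Z$.

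(b) Here $\nu=\nu^-$. If $\theta_iZ=0$, then $C_iZ\cong Z[1]$ and $\Hom^*(\theta_iM(\nu^+),Z)=0$, and the claim follows from \eqref{eq:ses}. If $\nu^+\notin\supp Z$, then
\begin{align*}
\Hom^*(M(\nu^+),C_iZ)&\cong\Hom^*(M(\nu^+),\theta_iZ)\\
&\cong\Hom^*(\theta_iM(\nu^+),Z)\cong\Hom^*(M(\nu^-),Z).\qedhere
\end{align*}
\end{proof}

The following lemma is our source of orthogonality.

\begin{Lemma}\label{le:slide}
Let $\ka<\mu$, let $p$ be an ascent of $(\ka,\mu)$, and let $q>p$ be a vertex with $h_{\ka\mu}(q)=0$. Let $Z\in\D(\Gamma)$, where
\[
\Gamma=\{\nu\in\La\mid\nu\leq\mu,\ \nu\subset(\ka\cup\mu)\setminus\{p\}\}.
\]
For a descent $b$ of $(\ka,\mu)$ put $\ka^b=(\ka\setminus\{p\})\cup\{b\}$. If $\ka^b\notin\supp Z$ for all descents $b$ with $p<b\leq q$, then $\ka\notin\supp Z$.
\end{Lemma}

\begin{proof}
For $p\leq b\leq q$ put $w_b=s_{b-1}\cdots s_p$ and $Y_b=C_{b-1}\cdots C_pZ$, so that $w_p=1$ and $Y_p=Z$. The permutation $w_b$ sends $p$ to $b$ and fixes all vertices larger than $b$. If $p\notin\nu$, then $w_b\nu$ has $\up$ at $b$. Repeated use of \eqref{eq:shuffle} and Lemma~\ref{le:supp}(a) therefore gives $Y_b\in\D(w_b\Gamma)$ and
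\begin{equation}\label{eq:transport}
\nu\in\supp Z\iff w_b\nu\in\supp Y_b\qquad\text{whenever }p\notin\nu.
\end{equation}
We claim that for $p\leq b<q$,
\[
w_b\ka\in\supp Y_b\iff w_{b+1}\ka\in\supp Y_{b+1}.
\]
The weight $w_b\ka$ has $\down$ at $b$. If $b+1\in\ka$, the claim is Lemma~\ref{le:supp}(a). If $b+1\notin\ka\cup\mu$, then all weights in $w_b\Gamma$ read $\up\up$ at $b,b+1$. Hence $\theta_bY_b=0$, and Lemma~\ref{le:supp}(b) applies. Finally, if $b+1$ is a descent, then $s_bw_b\ka=w_b\ka^{b+1}$. This weight is not in $\supp Y_b$, by the hypothesis and \eqref{eq:transport}, so Lemma~\ref{le:supp}(b) applies again.

It remains to see that $w_q\ka\notin\supp Y_q$. For $\nu\in\Gamma$ we have
\[
h_{w_q\ka,w_q\nu}(q)=h_{\ka\nu}(q)=h_{\ka\mu}(q)-h_{\nu\mu}(q)\leq0.
\]
As $q$ lies in $w_q\ka$ but not in $w_q\nu$, it follows that $h_{w_q\ka,w_q\nu}(q-1)<0$. So $w_q\ka\not\leq w_q\nu$ for all $\nu\in\Gamma$, and \eqref{eq:exc} gives the assertion.
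\end{proof}

\subsection{The chain attached to a pair of weights}\label{sec:chain}

For the rest of this section fix $\la<\mu$ with $\delta=\delta(\la,\mu)\geq1$, and put $a=a(\la,\mu)$ and $L=\delta+2$. Let $u_1<\dots<u_a$ be the ascents and $v_1<\dots<v_a$ the descents, so that $u_t<v_t$. Let $h_t$ be the height of $u_t$, and put $c_t=t-h_t+1$. Exactly $c_t-1$ descents lie to the left of $u_t$. Hence $c_1\leq\dots\leq c_a$, and $v_c>u_t$ if and only if $c\geq c_t$. Set
\[
I=\{t\mid h_t\geq2\}=\{t\geq2\mid u_t<v_{t-1}\},\qquad t_0=\min I.
\]

For $t\in I$, let $\ka_t$ be obtained from $\la$ by moving the $\down$ at $u_x$ to $v_x$ for all $x\in I$ with $x>t$. For $c_t\leq c\leq t$, let $\nu(t,c)$ be obtained from $\ka_t$ by moving the $\down$ at $u_t$ to $v_c$. Thus $\ka_{\max I}=\la$, and $\nu(t,t)=\ka_{t^-}$ if $t$ has a predecessor $t^-$ in $I$. By \emph{row $t$} we mean the sequence
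\[
\nu(t,c_t),\ \nu(t,c_t+1),\ \dots,\ \nu(t,t-1),
\]
which has $h_t-1$ terms. Note that $\nu(t,t)$ is left out.

\begin{Def}\label{def:chain}
The \emph{chain of $(\la,\mu)$} is the sequence $\nu_0,\dots,\nu_L$ consisting of $\la$, then the rows $t\in I$ in decreasing order of $t$, then $\nu(t_0,t_0)$, and finally $\mu$.
\end{Def}

The rows have $\delta$ terms in total, so the numbering is correct. Each term arises from the previous one by moving some $\down$'s to the right. Hence $\nu_0<\nu_1<\dots<\nu_L$.

\begin{Example}\label{ex:chain}
For $\la=\down\down\down\up\up\up$ and $\mu=\up\up\up\down\down\down$ we have $\delta=3$, and the chain is
\[
\{1,2,3\}<\{1,2,4\}<\{1,2,5\}<\{1,4,6\}<\{1,5,6\}<\{4,5,6\}.
\]
\end{Example}

Fix finite graded projective resolutions $P_\bullet(\nu)$ of the cell modules, and write $P_j=P_\bullet(\nu_j)$. For complexes $X,Y$ let $\Hom^\bullet(X,Y)$ be the complex of homomorphisms. We mutate $M(\mu)$ through the chain by setting $Z_L=P_L$ and
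\begin{equation}\label{eq:Z}
Z_j=\Cone\bigl(P_j\otimes\Hom^\bullet(P_j,Z_{j+1})\xrightarrow{\ \mathrm{ev}\ }Z_{j+1}\bigr),\qquad1\leq j<L.
\end{equation}
The following properties are consequences of \eqref{eq:exc}.
\begin{enumerate}
\item[(Z1)] $Z_j\in\D(\{\nu_j,\dots,\nu_L\})$.
\item[(Z2)] If $\ka\not\leq\nu_j$, then $\ka\in\supp Z_j$ if and only if $\ka\in\supp Z_{j+1}$.
\item[(Z3)] $\nu_i\notin\supp Z_j$ for $j\leq i<L$.
\end{enumerate}
Indeed, (Z3) holds for $j=i$ because evaluation becomes an isomorphism under $\Hom^*(M(\nu_i),-)$. For $j<i$ it then follows from (Z2).

\begin{Prop}\label{pr:orth}
We have $\Hom^*(M(\la),Z_1)=0$.
\end{Prop}

\begin{proof}
Let $j(t)$ be the position in the chain of the first term of row $t$. We show by increasing induction on $t\in I$ that $\ka_t\notin\supp Z_{j(t)}$. The case $t=\max I$ is the proposition.

First we check that
\begin{equation}\label{eq:row}
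\nu(t,c)\notin\supp Z_{j(t)}\qquad\text{for }c_t\leq c\leq t.
\end{equation}
For $c<t$, and for $c=t=t_0$, this is (Z3). If $t>t_0$, then $\nu(t,t)=\ka_{t^-}$ is not in $\supp Z_{j(t^-)}$ by induction. It is strictly larger than all terms of row $t$, so (Z2) gives \eqref{eq:row} for $c=t$ as well.

Now we apply Lemma~\ref{le:slide} with $\ka=\ka_t$, $p=u_t$, $q=v_t$ and $Z=Z_{j(t)}$. The ascents and descents of $(\ka_t,\mu)$ are the $u_x$ and $v_x$ with $x\leq t$ or $x\notin I$. If $x\leq t$, both are at most $v_t$. If $x>t$ and $x\notin I$, then $v_x>u_x>v_{x-1}\geq v_t$. Hence $h_{\ka_t\mu}(v_t)=0$. The weights $\nu_j$ with $j\geq j(t)$ are at most $\mu$, are contained in $\ka_t\cup\mu$, and do not contain $u_t$. So $Z\in\D(\Gamma)$ by (Z1). Finally, the weights $\ka^b$ in the lemma are those in \eqref{eq:row}. We conclude that $\ka_t\notin\supp Z_{j(t)}$.
\end{proof}

\subsection{An estimate along the chain}

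Put $\rho_0=0$ and $\rho_L=a-2$. If $0<j<L$ and $\nu_j$ appears in Definition~\ref{def:chain} as $\nu(t,c)$, put $\rho_j=|\{x\in I\mid x>t\}|$.

\begin{Prop}\label{pr:estimate}
Let $0\leq i<j\leq L$ with $(i,j)\neq(0,L)$. Then
\[
d(\nu_i,\nu_j)+1\leq2(j-i)+\rho_j-\rho_i,
\]
and the inequality is strict unless $j=i+1$.
\end{Prop}

\begin{proof}
Write $\al=\nu_i$ and $\be=\nu_j$. It suffices to prove
\begin{equation}\label{eq:two}
a(\al,\be)\leq\rho_j-\rho_i+1,\qquad\delta(\al,\be)\leq j-i-1,
\end{equation}
and to show that equality in both forces $j=i+1$. By \eqref{eq:add} we have
\begin{equation}\label{eq:height}
h_{\al\be}(u_x)\leq h_x-h_{\be\mu}(u_x)\leq h_x\qquad\text{for all }x.
\end{equation}

\emph{Case 1: $\al=\nu(t,c)$ and $\be=\nu(t,c')$.} Here $a(\al,\be)=1$, $\delta(\al,\be)=0$ and $\rho_i=\rho_j$, and the assertions are clear.

\emph{Case 2: $\al=\nu(t,c)$ and $\be=\mu$.} The ascents of $(\al,\mu)$ are the $u_x$ with $x<t$ or $x\notin I$. Their number is $a-\rho_i-1=\rho_L-\rho_i+1$. Using \eqref{eq:height} and counting the terms of the chain after $\al$, we get
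\[
\delta(\al,\mu)\leq\sum_{x<t}(h_x-1)=(L-i-1)-(t-c).
\]
So \eqref{eq:two} holds. Equality forces $c=t$, that is, $i=L-1$.

\emph{Case 3: $\be=\nu(t',c')$, and either $\al=\nu(t,c)$ with $t>t'$, or $\al=\la$.} If $\al=\nu(t,c)$, then $c<t$, and we put
\[
J=\{x\in I\mid t'<x<t\},\qquad g=t-1-c.
\]
If $\al=\la$, we put $J=\{x\in I\mid x>t'\}$ and $g=0$. Counting the terms between $\al$ and $\be$ gives
\begin{equation}\label{eq:count}
j-i-1=g+\sum_{x\in J}(h_x-1)+(c'-c_{t'}).
\end{equation}
If $\al=\la$, the ascents of $(\al,\be)$ are $u_{t'}$ and the $u_x$ with $x\in J$, and $\rho_j-\rho_i=|J|$. If $\al=\nu(t,c)$, the ascents are these and possibly $v_c$, and $\rho_j-\rho_i=|J|+1$. This proves the first inequality in \eqref{eq:two}.

The first ascent $u_{t'}$ has height one. If $v_c$ is an ascent, it is the last one, and the descents of $(\al,\be)$ to its right are among $v_{c+1},\dots,v_t$. Its height is therefore at most $g+1$. With \eqref{eq:height} we obtain
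\[
\delta(\al,\be)\leq g+\sum_{x\in J}(h_x-1).
\]
In view of \eqref{eq:count}, this proves the second inequality in \eqref{eq:two}.

Assume now that both inequalities are equalities. Then $c'=c_{t'}<t'$, and \eqref{eq:height} gives $h_{\be\mu}(u_x)=0$ for all $x\in J$. Suppose $J\neq\varnothing$, and let $x=\min J$. Either $x-1=t'$ or $x-1\notin I$. Since $c'<t'$, in both cases $v_{x-1}$ is a descent of $(\be,\mu)$. It lies to the right of $u_x$, because $x\in I$. An ascent of $(\be,\mu)$ to the right of $u_x$ has the form $u_y$ with $y>x$ and $y\notin I$, so it satisfies $u_y>v_{y-1}>v_{x-1}$. It follows that $h_{\be\mu}(u_x)>h_{\be\mu}(v_{x-1})\geq0$, a contradiction. Thus $J=\varnothing$.

If $\al=\la$, then \eqref{eq:count} now gives $j=i+1$. If $\al=\nu(t,c)$, the first equality says that $v_c$ is an ascent. The descents are then $v_{c'}$ and $v_t$, and $c'=c_{t'}\leq c_t\leq c$. So $v_c$ has height one and $\delta(\al,\be)=0$. The second equality gives $j=i+1$.
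\end{proof}

\section{The $A_\infty$-structure on $E_m^n$}\label{sec:ainf}

We refer to \cite{Ke} for $A_\infty$-algebras, their morphisms and the bar construction. Let
\[
A=\bigoplus_{\la,\mu}A(\la,\mu),\qquad A(\la,\mu)=\Hom^\bullet(P_\bullet(\la),P_\bullet(\mu)),
\]
with composition written from left to right. This is a dg algebra with an internal grading, and its cohomology is $E$. The identity maps of the $P_\bullet(\la)$ span a semisimple subalgebra $R$.

\begin{Def}\label{def:model}
A \emph{minimal model} is an $A_\infty$-structure $(m_l)$ on $E$ with $m_1=0$, together with an $A_\infty$-morphism $f:E\to A$ such that $f_1$ induces the identity on cohomology. All $m_l$ and $f_l$ are required to be maps of $R$-bimodules defined on tensor powers over $R$. The model is \emph{graded} if the $m_l$ preserve the internal degree.
\end{Def}

Thus $m_l$ has cohomological degree $2-l$, and it consists of maps
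\[
E(\mu_0,\mu_1)\otimes\dots\otimes E(\mu_{l-1},\mu_l)\to E(\mu_0,\mu_l).
\]
Graded minimal models exist. To obtain one, choose complements to the boundaries and to the cycles in each $A(\la,\mu)$, homogeneous for both gradings, and apply homotopy transfer \cite{Ka,Me}. This is the construction of \cite{KS} with homogeneous choices.

\subsection{Vanishing of higher multiplications}

\begin{Theorem}[Vanishing Theorem]\label{th:vanish}
Let $\la\leq\mu$. In a graded minimal model, the component of $m_l$ with values in $E(\la,\mu)$ is zero for all $l>\delta(\la,\mu)+2$.
\end{Theorem}

\begin{proof}
Let $x_s\in E^{k_s,j_s}(\mu_{s-1},\mu_s)$ for $1\leq s\leq l$, with $\mu_0=\la$ and $\mu_l=\mu$, and suppose that $x=m_l(x_1,\dots,x_l)\neq0$. The bidegree of $x$ is $(\sum k_s+2-l,\sum j_s)$. Since $\ell$ is additive, the depth of $x$ exceeds the sum of the depths of the $x_s$ by $l-2$. By Proposition~\ref{pr:degrees}, that sum is non-negative and the depth of $x$ is at most $\delta(\la,\mu)$. Hence $l-2\leq\delta(\la,\mu)$.
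\end{proof}

\subsection{Non-vanishing of higher multiplications}

Let $\la<\mu$ with $\delta(\la,\mu)\geq1$, and keep the notation of Section~\ref{sec:chain}. In particular $L=\delta(\la,\mu)+2$, and $\nu_0,\dots,\nu_L$ is the chain of $(\la,\mu)$.

\begin{Lemma}\label{le:span}
In any minimal model, $E(\la,\mu)$ is spanned by the elements $m_l(x_1,\dots,x_l)$, where $l\geq2$, $0=j_0<j_1<\dots<j_l=L$, and $x_s\in E(\nu_{j_{s-1}},\nu_{j_s})$.
\end{Lemma}

\begin{proof}
For $X=A$ or $X=E$ consider
\[
B(X)=\bigoplus_{l\geq1}\ \bigoplus_{0=j_0<\dots<j_l=L}X(\nu_{j_0},\nu_{j_1})[1]\otimes\dots\otimes X(\nu_{j_{l-1}},\nu_{j_l})[1].
\]
This is a subcomplex of the bar construction of $X$ over $R$. It is a directed version of the morphism complex in a dg quotient \cite{Dr}. The morphism $f$ induces a chain map $B(E)\to B(A)$ which respects the finite filtration by tensor length. On the associated graded complexes it is given by tensor powers of $f_1$. So it is a quasi-isomorphism.

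Next we identify $B(A)$. For a bounded complex $Y$ of finitely generated projective modules and $1\leq j\leq L$, define $B_j(Y)$ like $B(A)$, with $P_0$ replaced by $Y$ and with the additional condition $j_1\geq j$. Then $B_L(Y)=\Hom^\bullet(Y,P_L)[1]$. For $j<L$, separating the summands with $j_1=j$ exhibits $B_j(Y)$ as the cone of the map
\[
\Hom^\bullet(Y,P_j)\otimes B_{j+1}(P_j)\to B_{j+1}(Y)
\]
which composes the first two factors. This is the recursion obtained by applying $\Hom^\bullet(Y,-)[1]$ to \eqref{eq:Z}. By descending induction on $j$ we get $B_j(Y)\cong\Hom^\bullet(Y,Z_j)[1]$, naturally in $Y$. In particular $B(A)\cong\Hom^\bullet(P_0,Z_1)[1]$, which is acyclic by Proposition~\ref{pr:orth}.

Hence $B(E)$ is acyclic. Since $m_1=0$, every element of the summand $E(\la,\mu)[1]$ is a cycle, and therefore a boundary. The component of tensor length one of the boundary of $x_1\otimes\dots\otimes x_l$ is $\pm m_l(x_1,\dots,x_l)$. The lemma follows.
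\end{proof}

\begin{Theorem}[Non-vanishing Theorem]\label{th:nonvanish}
Let $\la<\mu$ with $\delta(\la,\mu)\geq1$, let $L=\delta(\la,\mu)+2$, and let $\nu_0,\dots,\nu_L$ be the chain of $(\la,\mu)$. In every minimal model, graded or not,
\[
m_L(\omega_{\nu_0\nu_1},\omega_{\nu_1\nu_2},\dots,\omega_{\nu_{L-1}\nu_L})
\]
is a non-zero multiple of $\omega_{\la\mu}$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{le:span} and Proposition~\ref{pr:degrees}, there are $l\geq2$, indices $0=j_0<\dots<j_l=L$ and elements $x_s\in E^{k_s}(\nu_{j_{s-1}},\nu_{j_s})$ such that $m_l(x_1,\dots,x_l)$ is a non-zero multiple of $\omega_{\la\mu}$. Comparing cohomological degrees and using Proposition~\ref{pr:degrees} again, we find
\[
k_0(\la,\mu)=\sum_{s=1}^lk_s+2-l\geq\sum_{s=1}^lk_0(\nu_{j_{s-1}},\nu_{j_s})+2-l.
\]
Substitute $k_0=\ell-d$ and cancel the additive function $\ell$. This gives the first inequality in
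\[
d(\la,\mu)+2\leq\sum_{s=1}^l\bigl(d(\nu_{j_{s-1}},\nu_{j_s})+1\bigr)\leq2L+\rho_L-\rho_0.
\]
The second inequality is Proposition~\ref{pr:estimate}, which applies to each summand because $l\geq2$. The right-hand side equals
\[
2\bigl(\delta(\la,\mu)+2\bigr)+a(\la,\mu)-2=d(\la,\mu)+2,
\]
so equality holds throughout. Proposition~\ref{pr:estimate} now forces $j_s=j_{s-1}+1$ for all $s$, and hence $l=L$. Moreover $k_s=k_0(\nu_{s-1},\nu_s)$, so each $x_s$ is a multiple of $\omega_{\nu_{s-1}\nu_s}$.
\end{proof}

\begin{Theorem}[Sharp Vanishing Theorem]\label{th:main}
Let $m,n\geq1$ and $r=\min(m,n)$.
\begin{enumerate}
\item Every graded minimal model of $E_m^n$ has $m_l=0$ for all $l>\binom r2+2$.
\item Every minimal model of $E_m^n$ has $m_l\neq0$ for all $2\leq l\leq\binom r2+2$.
\end{enumerate}
In particular, $\binom r2+2$ is the least integer $L$ such that some minimal model has $m_l=0$ for all $l>L$.
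\end{Theorem}

\begin{proof}
The first part follows from Theorem~\ref{th:vanish} and Lemma~\ref{le:values}. The Yoneda product $m_2$ is non-zero. For $3\leq l\leq\binom r2+2$, Lemma~\ref{le:values} provides a pair with $\delta(\la,\mu)=l-2$, and Theorem~\ref{th:nonvanish} applies. The last assertion follows because graded minimal models exist.
\end{proof}

\subsection{Special cases and formality}

For $r=1$ and $r=2$, the first part of Theorem~\ref{th:main} recovers the two special vanishing theorems of \cite{KS}. The first new case is $r=3$, where the bound drops from $11$ to $5$, and neither $m_4$ nor $m_5$ can be removed. Along the chain of Example~\ref{ex:chain}, the five classes $\omega_{\nu_{s-1}\nu_s}$ have cohomological degrees $0,0,1,0,2$. Their product under $m_5$ is a non-zero homomorphism from $M(\down\down\down\up\up\up)$ to $M(\up\up\up\down\down\down)$.

\begin{Remark}
The word ``graded'' cannot be dropped from the first part of Theorem~\ref{th:main}. Take $n=1$ and $m=3$, with the basis $\Id^{(j)}_{(l)}$, $F^{(j)}_{(l)}$ of \cite{KS}. Transport the formal model along the $A_\infty$-isomorphism whose first component is the identity and whose only other non-zero value on basis vectors is $(\Id^{(3)}_{(2)},\Id^{(2)}_{(1)})\mapsto F^{(3)}_{(1)}$. In the resulting model,
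\[
m_3\bigl(\Id^{(3)}_{(2)},\Id^{(2)}_{(1)},\Id^{(1)}_{(0)}\bigr)=\pm F^{(3)}_{(1)}\cdot\Id^{(1)}_{(0)}=\pm F^{(3)}_{(0)}\neq0.
\]
\end{Remark}

Finally we record the answer to the formality question of \cite{KS} for all $m$ and $n$. The essential case $m=n=2$ is due to Mak and Smith \cite[Lemma A.1]{MS}. The argument below is independent of theirs, and it also excludes formality through maps that are merely $\C$-linear.

\begin{Corollary}
The dg algebra $A$ is formal, over $R$ or over $\C$, if and only if $\min(m,n)=1$.
\end{Corollary}

\begin{proof}
If $r=1$, Theorem~\ref{th:main} gives a model with $m_l=0$ for $l\geq3$. If $r\geq2$, choose a word $w$ with $m-2$ letters $\down$ and $n-2$ letters $\up$, and consider the chain
\[
\nu_0=\down\down\up\up\,w,\quad\nu_1=\down\up\down\up\,w,\quad\nu_2=\down\up\up\down\,w,\quad\nu_3=\up\up\down\down\,w
\]
of the pair $(\nu_0,\nu_3)$. The classes $x_s=\omega_{\nu_{s-1}\nu_s}$ have degrees $0,0,1$, while $k_0(\nu_0,\nu_2)=1$ and $k_0(\nu_1,\nu_3)=2$. Hence $x_1x_2=x_2x_3=0$, and the triple Massey product $\langle x_1,x_2,x_3\rangle$ in the dg $\C$-algebra $A$ is defined. It contains $\pm m_3(x_1,x_2,x_3)$, which is a non-zero element of $E^0(\nu_0,\nu_3)$ by Theorem~\ref{th:nonvanish}. Its indeterminacy is $x_1E^0+E^{-1}x_3$, whose component in $E(\nu_0,\nu_3)$ is $x_1E^0(\nu_1,\nu_3)=0$. So the Massey product does not contain zero, and $A$ is not formal.
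\end{proof}

\end{document}
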